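\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Corollary}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Sig}{\mathscr{S}}
\newcommand{\Ray}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\FF}{\mathsf{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title[A Weyl Law for Globally Hyperbolic Surfaces]{Eigenvalue Bounds and a Weyl Law for \\ Globally Hyperbolic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Weyl law is proved for the fermionic signature operator of a bounded globally hyperbolic surface, for any mass and with no regularity assumption on the boundary. Its coefficient is given by Jacobi matrices along the trajectories of a null billiard. For flat surfaces, every eigenvalue is bounded in terms of the width and the volume, with the optimal constant in the massless case. This answers a question of Finster and M\"uller. Examples and a counterexample show in which sense the results are sharp.
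\end{abstract}

\tableofcontents

\section{Introduction}
By Weyl's law, the high frequencies of a drum reveal its area. Finster and M\"uller~\cite{FM} proposed a Lorentzian version of the drum problem, in which the Laplacian is replaced by the fermionic signature operator of~\cite{FR}. They proved that, for flat surfaces with sufficiently regular boundary, the $n$-th eigenvalue of this operator is of order at most~$1/n$. In this paper we remove the regularity assumption, find the optimal form of the bound, and determine the exact asymptotics.

We first describe the setting (Section~\ref{secdrum}). The results are summarized in Sections~\ref{secsummary} and~\ref{secsumweyl}, and their relation to earlier work is discussed in Section~\ref{secearlier}.

\subsection{Drums and Their Spectra} \label{secdrum}
Let~$T_\pm : [0,b] \to \R$ be $1$-Lipschitz functions which vanish at~$0$ and~$b$ and satisfy~$T_-<T_+$ in between. We consider the surface
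\[ \M = \{ (t,x) : 0<x<b,\; T_-(x)<t<T_+(x) \} \,, \qquad g = f^2\,(dt^2-dx^2)\,, \]
where~$f \in C^\infty(\M)$ is positive and bounded. We call~$(\M,g)$ a \emph{drum}, and a \emph{Minkowski drum} if~$f \equiv 1$. The graphs of~$T_\pm$ are the future and past boundaries~$\partial \M_\pm$. The Lipschitz condition only expresses global hyperbolicity: up to a Poincar\'e transformation, every bounded, connected, causally convex open subset of~$\R^{1,1}$ has this form.

On the solutions of the Dirac equation of mass~$m \in \R$ one has the scalar product
\[ (\psi|\phi) = 2\pi \int_{\mathscr{N}} {\prec} \psi \,|\, \gamma(\nu) \phi {\succ}\, d\mu_{\mathscr{N}} \,, \]
where~$\mathscr{N}$ is any spacelike Cauchy surface with future normal~$\nu$, and~${\prec}.|.{\succ}$ is the indefinite inner product on the spinors. Completing the smooth solutions of spatially compact support gives a Hilbert space~$\mathscr{H}_m$. The \emph{fermionic signature operator}~$\Sig$ is the self-adjoint operator on~$\mathscr{H}_m$ with
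\[ (\psi \,|\, \Sig \phi) = \int_\M {\prec} \psi | \phi {\succ}\, d\mu \,. \]
An elementary description of~$\Sig$ is given in Section~\ref{seclightcone}. We list its eigenvalues with multiplicities such that~$|\lambda_1| \geq |\lambda_2| \geq \cdots$.

For Minkowski drums and~$m \geq 0$, Theorem~3.7 in~\cite{FM} states that
\begin{equation} \label{FMbound}
|\lambda_n| \leq \frac{b\,(1+mb)}{n} \Big( 1 + 4 \sum_\pm \mathrm{TV}_{[0,b]}\, T'_\pm \Big) \,.
\end{equation}
Whether the total variation of the slopes is needed here was left open in~\cite{FM}.

\subsection{Summary of Results for Minkowski Drums} \label{secsummary}
The total variation can simply be deleted from~\eqref{FMbound}. More precisely, define the \emph{width} of a Minkowski drum by
\[ \ell(\M) = \sup \Big\{ \int_0^b \sqrt{1-T'^2}\, dx \;:\; T \text{ is $1$-Lipschitz},\; T_- \leq T \leq T_+ \Big\} \,. \]
This is the maximal length of a non-timelike curve across~$\overline{\M}$. For all~$m$ and~$n$ we prove that
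\begin{equation} \label{intro1}
|\lambda_n| \leq \frac{\ell(\M) + 2\,|m|\,\mu(\M)}{n} \leq \frac{b\,(1+|m|b)}{n}
\end{equation}
(Theorem~\ref{thmmassive}). The dependence on~$b$, $m$ and~$n$ is optimal (Example~\ref{extriangle}), and the volume term is needed for every drum (Corollary~\ref{corgeom}). In the massless case we obtain
\begin{equation} \label{intro2}
|\lambda_{2n-1}| = |\lambda_{2n}| \leq \frac{\ell(\M)}{4 \pi n} \,,
\end{equation}
with a constant which is best possible for each~$n$ (Theorem~\ref{thmmassless}).

\subsection{The Weyl Law for Lorentzian Surfaces} \label{secsumweyl}
Our main result (Theorem~\ref{thmweyl}) holds for every mass and every drum whose conformal factor is $\frac12$-H\"older continuous up to the boundary. By the conformal embedding in~\cite[Section~4.1]{FM}, this includes all relatively compact, connected, causally convex open subsets of globally hyperbolic surfaces with non-compact Cauchy surface. It states that
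\begin{equation} \label{intro3}
\lim_{n \to \infty} n\,|\lambda_n| = \frac{1}{4\pi^2} \int_\B \tr |J(p)|\, dp \,.
\end{equation}
Here~$p \in \B$ labels the light rays which bounce back and forth between~$\partial \M_+$ and~$\partial \M_-$, and~$J(p)$ is a tridiagonal matrix indexed by the segments of such a trajectory. Consider a thin beam around the trajectory. The diagonal entries of~$J(p)\,dp$ are~$\pm 2m$ times the areas swept out by the segments of the beam. The off-diagonal entries are the lengths of the pieces of boundary where it is reflected. Denoting the total length of the boundary by~$\ell_\partial$, it follows that
\begin{equation} \label{intro4}
\frac{1}{\pi^2} \sqrt{m^2 \mu(\M)^2 + \frac{\ell_\partial^2}{\pi^2}} \;\leq\; \lim_{n \to \infty} n\,|\lambda_n| \;\leq\; \frac{1}{\pi^2} \Big( |m|\, \mu(\M) + \frac{\ell_\partial}{2} \Big)
\end{equation}
(Corollary~\ref{corgeom}). None of these constants can be improved. For any H\"older exponent below~$\frac12$, the sequence~$n|\lambda_n|$ can be unbounded (Example~\ref{excounter}).

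\subsection{Earlier Work and Outlook} \label{secearlier}
Besides~\eqref{FMbound}, the paper~\cite{FM} contains the asymptotics for the massless triangle. Later work on~$\Sig$ concerns mainly symmetries and special space-times (see for example~\cite{FRsym, FK}), and we know of no subsequent improvement of~\eqref{FMbound}.

For~$m=0$ and~$f \equiv 1$, the problem reduces to an integration operator with two variable limits. If one of the boundaries consists of two lightlike segments, this is a Krein string, whose asymptotics is classical~\cite{BB}. For two differentiable limits, asymptotic estimates of the singular values were obtained by Lomakina~\cite{Lo}. Thus in this special case the order~$1/n$ is accessible by known methods, and the new points are the sharp invariant bound and the exact limit. For the causal propagator of a scalar field, Jones and Yazdi~\cite{JY} recently conjectured a Weyl law involving the affine length of null geodesics. The diagonal of~$J$ is a quantity of this kind, whereas the boundary terms have no counterpart there.

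Several of our tools are borrowed. Lemma~\ref{lemmaunimodal} rests on Krein's extremal inequality for strings~\cite{Kr}, and Lemma~\ref{lemmatriangle} uses the Calogero--Cohn bound~\cite{Ca, Co}. The cutting procedure in Section~\ref{seczigzag} is a version of the block decomposition for operators with variable limits (see~\cite{SU}). Lemmas~\ref{lemmakernel} and~\ref{lemmamatrix} follow the method of Birman and Solomyak~\cite{BS1}. Null billiards appear in John's study of the Dirichlet problem for the wave equation~\cite{Jo}, and matrices along orbits are familiar from operators with shifts~\cite{AL}.

We do not know the best constants in~\eqref{intro1} if~$m \neq 0$. The bounds for individual eigenvalues are proved for flat drums only. As in~\cite{FM}, compact Cauchy surfaces and higher dimensions are not considered.

\section{Preliminaries}
\subsection{Counting Singular Values}
For a compact operator~$A$, let~$s_1(A) \geq s_2(A) \geq \cdots$ be the singular values, and let~$N(\lambda,A)$ be the number of those exceeding~$\lambda>0$. The bound~$s_n(A) \leq c/n$ for all~$n$ is equivalent to~$N(\lambda,A) \leq c/\lambda$ for all~$\lambda$. The min-max principle gives
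\begin{equation} \label{kyfan}
N(\lambda+\lambda', A+B) \leq N(\lambda,A) + N(\lambda',B) \,, \qquad s_{2n-1}(AB) \leq s_n(A)\, s_n(B) \,.
\end{equation}
Let~$\Lambda^*(A)$ and~$\Lambda_*(A)$ be the upper and lower limits of~$n s_n(A)$ as~$n \to \infty$, or equivalently of~$\lambda N(\lambda,A)$ as~$\lambda \to 0$. From~\eqref{kyfan} one obtains, for operators with finite~$\Lambda^*$,
\begin{equation} \label{perturb}
\big|\Lambda^*(A)^{\frac12} - \Lambda^*(B)^{\frac12}\big| \,,\;\; \big|\Lambda_*(A)^{\frac12} - \Lambda_*(B)^{\frac12}\big| \;\leq\; \Lambda^*(A-B)^{\frac12}
\end{equation}
(see~\cite[Section~11.6]{BS2}). We write~$A \equiv B$ if~$\Lambda^*(A-B)=0$. This holds in particular if~$A-B$ has finite rank. If~$\lim n s_n$ exists for finitely many operators, then these limits add up under direct sums.

\subsection{Representation of~$\Sig$ in Light-Cone Coordinates} \label{seclightcone}
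Set~$u=x+t$ and~$w=x-t$, so that~$du\,dw = 2\,dt\,dx$. Moving to the future increases~$u$ and decreases~$w$. The drum lies in the square~$D=(0,b)^2$ and has the form
\[ \M = \{ (u,w) \in D : \alpha(u) < w < \beta(u) \} \]
with nondecreasing functions~$\alpha<\beta$. Here~$(u,\alpha(u)) \in \partial \M_+$ and~$(u,\beta(u)) \in \partial \M_-$. The lines of constant~$u$ and~$w$ are the \emph{rays}~$L_u$ and~$R_w$. The set~$\Ray$ of all rays consists of two copies of~$(0,b)$, and we equip it with Lebesgue measure.

Let~$F=f\chi_\M$ and~$\kappa=m/2$. After multiplying the spinors by~$f^{1/2}$ (see~\cite[Sections~1.1 and~4.2]{FM}), the Dirac equation in~$\M$ reads
\begin{equation} \label{dirac}
\partial_w \psi_L = i\kappa F \psi_R \,, \qquad \partial_u \psi_R = -i\kappa F \psi_L \,,
\end{equation}
and the two inner products become
\[ (\psi|\psi) = 2\pi \int_{\mathscr{N}} \big( |\psi_L|^2\, du + |\psi_R|^2\, dw \big) \,, \qquad
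(\psi|\Sig \phi) = \frac12 \int_D F\, \big( \overline{\psi_L} \phi_R + \overline{\psi_R} \phi_L \big)\, du\, dw \,. \]
We call~$\int (|\psi_L|^2 du + |\psi_R|^2 dw)$ along a curve the \emph{flux} through it. Define the map $\iota : L^2(\Ray) \to L^2(D,\C^2)$ and the operators~$\FF$, $G$ on~$L^2(D,\C^2)$ by
\begin{gather*}
\iota(a,c) = \big(a(u), c(w)\big) \,, \qquad \FF \phi = (F\phi_R, F\phi_L) \,, \\
G\phi = \Big( \int_w^b \phi_L(u,w')\, dw',\; \int_0^u \phi_R(u',w)\, du' \Big) \,.
\end{gather*}

\begin{Lemma} \label{lemmarep}
The operator~$1+i\kappa G\FF$ is invertible. Setting~$\Psi = (1+i\kappa G\FF)^{-1} \iota$, the operator~$4\pi\Sig$ is unitarily equivalent to
\[ Q = \Psi^* \FF\, \Psi \quad \text{on } L^2(\Ray)\,. \]
The flux of~$\Psi\psi_0$ through any monotone curve from~$(0,0)$ to~$(b,b)$ equals~$\|\psi_0\|^2$.
\end{Lemma}
\begin{proof}
The kernel of~$(G\FF)^{2k}$ is bounded by~$C^k/((k-1)!)^2$, so the Neumann series converges. The function~$\psi=\Psi\psi_0$ solves~\eqref{dirac} in~$D$, with~$\psi_0$ as data on the sides~$w=b$ and~$u=0$. Each component is absolutely continuous along almost all of its rays, and~$\partial_w |\psi_L|^2 = \partial_u |\psi_R|^2$. Integrating this identity over the past of a monotone curve gives the statement on the flux.

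Conversely, prescribe $L^2$-data on a spacelike Cauchy surface~$\mathscr{N}$. Integrating~\eqref{dirac} along the rays starting on~$\mathscr{N}$ gives an equation of the same Volterra type on either side of~$\mathscr{N}$. Its unique solution is of the form~$\Psi\psi_0$. As smooth compactly supported data are dense, $(2\pi)^{-1/2}\,\Psi$ identifies~$L^2(\Ray)$ unitarily with~$\mathscr{H}_m$. The above formula for~$(\psi|\Sig\phi)$ now gives the result.
\end{proof}

For~$m=0$, the operator~$Q$ becomes
\begin{equation} \label{Q0}
Q^0 = \iota^* \FF \iota = \begin{pmatrix} 0 & K \\ K^* & 0 \end{pmatrix} , \qquad (Kc)(u) = \int_0^b F(u,w)\, c(w)\, dw \,,
\end{equation}
whose nonzero eigenvalues are the nonzero numbers among~$\pm s_n(K)$.

\section{The Massless Case}
\begin{Thm} \label{thmmassless}
For every Minkowski drum and~$m=0$, the inequality~\eqref{intro2} holds for all~$n \geq 1$. For no~$n$ can the constant~$1/(4\pi)$ be decreased.
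\end{Thm}
\noindent
For comparison, it is shown in~\cite[Section~2.6]{FM} that the length of a spacelike curve is at most~$4\pi$ times the sum of the positive eigenvalues. Our theorem bounds the width from the other side.

\subsection{Kernels with Unimodal Rows}
We call a function on an interval \emph{unimodal} if all its superlevel sets are intervals, up to null sets.

\begin{Lemma} \label{lemmaunimodal}
Let~$k : (0,L)^2 \to [0,1]$ be measurable, and let~$k(s,.)$ be unimodal for almost all~$s$. Then the integral operator with kernel~$k$ satisfies~$s_n(k) \leq L/n$.
\end{Lemma}
\begin{proof}
Let~$p(s,\sigma) \leq q(s,\sigma)$ be the end points of~$\{k(s,.)>\sigma\}$, with~$p=q=0$ if this set is null. For~$\phi \in L^2(0,L)$ and any primitive~$\Phi$ of~$\phi$,
\[ (k\phi)(s) = \int_0^1 \big( \Phi(q(s,\sigma)) - \Phi(p(s,\sigma)) \big)\, d\sigma \,. \]
Hence~$\|k\phi\|^2 \leq 2 \int |\Phi|^2\, d\nu$, where~$\nu = p_*(ds\, d\sigma) + q_*(ds\,d\sigma)$ has total mass~$2L$.

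Divide~$[0,L]$ into~$n$ consecutive closed intervals~$I_j$, and write~$\nu=\sum_j \nu_j$ with~$\nu_j$ supported in~$I_j$ and of mass~$M_j$. Allowing degenerate intervals and splitting atoms at the end points, we can arrange that~$|I_j| + M_j/2 = 2L/n$. Then~$|I_j| M_j \leq 2(L/n)^2$. If~$M_j>0$ and~$\int \Phi\, d\nu_j=0$, the Schwarz inequality gives
\begin{align*}
\int |\Phi|^2\, d\nu_j &= \frac{1}{M_j} \iint_{y<z} |\Phi(z)-\Phi(y)|^2\, d\nu_j(y)\, d\nu_j(z) \\
&\leq \frac{|I_j|}{M_j} \int_{I_j} |\phi(s)|^2\; \nu_j([0,s))\, \nu_j((s,L])\, ds
\leq \frac{|I_j| M_j}{4} \int_{I_j} |\phi|^2 \,.
\end{align*}
One of the nontrivial conditions~$\int \Phi\, d\nu_j=0$ can be met by choosing the constant of integration. The others define a subspace of codimension at most~$n-1$, on which~$\|k\phi\| \leq (L/n) \|\phi\|$.
\end{proof}

\subsection{A Taut Cauchy Surface}
The idea is to label the rays by arc length along a string which is pulled taut between the two boundaries.

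\begin{Lemma} \label{lemmataut}
There is a function~$T$ with~$T_- \leq T \leq T_+$ which is locally convex on~$\{T>T_-\}$, locally concave on~$\{T<T_+\}$, and whose one-sided derivatives lie in~$(-1,1)$ at every point of~$(0,b)$.
\end{Lemma}
\begin{proof}
Let~$T$ minimize~$\int T'^2$ among the $H^1$-functions between~$T_-$ and~$T_+$. One-sided variations give the convexity and concavity. The two open sets cover~$(0,b)$, so the one-sided derivatives exist. Suppose that one of them is at least~$1$ at~$x_0$.

If~$T(x_0)>T_-(x_0)$, let~$(x_1,x_2)$ be the component of~$\{T>T_-\}$ containing~$x_0$. By convexity, $T' \geq 1$ on~$(x_0,x_2)$. Thus~$T-T_-$ is nondecreasing there, although it vanishes at~$x_2$. Otherwise~$T(x_0)<T_+(x_0)$, and we let~$(x_1,x_2)$ be the corresponding component of~$\{T<T_+\}$. By concavity, $T' \geq 1$ on~$(x_1,x_0)$. Thus~$T_+-T$ is nonincreasing there, although it vanishes at~$x_1$. Both cases are impossible. The lower bound follows by reflecting~$x \mapsto b-x$.
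\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmassless}]
Parametrize the graph of~$T$ by Lorentzian arc length as $(u(s),w(s))$ with~$s \in (0,L)$. Then~$L \leq \ell(\M)$. Both~$u$ and~$w$ are locally bi-Lipschitz bijections onto~$(0,b)$, with~$u'=e^{\eta}$ and~$w'=e^{-\eta}$, where~$\tanh \eta = T'$. Hence~$K$ has the same singular values as the kernel
\[ k(s,s') = e^{\frac12 (\eta(s)-\eta(s'))}\; \chi_\M\big(u(s),w(s')\big) \,. \]
Fix~$s$ such that~$\eta$ is continuous at~$s$ and~$\alpha,\beta$ are continuous at~$u(s)$. This excludes only countably many values. The function~$k(s,.)$ is positive precisely on an interval~$(s_1,s_2)$ with~$s_1 \leq s \leq s_2$.

If~$s<s'<s_2$, the arc of the graph between~$s$ and~$s'$ lies in the timelike future of the point~$(u(s),w(s')) \in \M$. It therefore does not touch~$\partial \M_-$, and~$T$ is convex along it. Thus~$\eta$ is nondecreasing on~$(s,s_2)$. In the same way, the arc over~$(s_1,s)$ does not touch~$\partial \M_+$, and~$\eta$ is nonincreasing there. It follows that~$k(s,.)$ is unimodal and at most~$1$. Lemma~\ref{lemmaunimodal} gives~$s_n(K) \leq \ell(\M)/n$, which is~\eqref{intro2}.

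For the optimality, choose
\[ T_+(x) = -T_-(x) = \max \big\{ \dist\big(x, \tfrac{b}{n} \Z\big),\; \min(\varepsilon, x, b-x) \big\} \,. \]
Then~$\ell(\M)=b$. As~$\varepsilon \to 0$, the kernel of~$K$ converges in~$L^2$ to the characteristic function of~$n$ disjoint squares of side~$b/n$ along the diagonal. Hence~$s_n(K) \to b/n$.
\end{proof}

\section{The Massive Case}
\begin{Thm} \label{thmmassive}
For every Minkowski drum, every~$m \in \R$ and all~$n \geq 1$,
\[ |\lambda_n| \leq \frac{\ell(\M) + 2\,|m|\,\mu(\M)}{n} \,. \]
\end{Thm}
\noindent
Since~$\ell(\M) \leq b$ and~$2\mu(\M) \leq b^2$, this gives~\eqref{intro1}. A perturbation expansion would not yield a bound which is linear in the mass, so we use current conservation instead.

\subsection{Triangles with Two Lightlike Sides}
We call a Minkowski drum a \emph{null triangle} if its past or its future boundary consists of two lightlike segments, the \emph{legs}. The other boundary is arbitrary.

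\begin{Lemma} \label{lemmatriangle}
The operator~$Q_\Delta$ of a null triangle~$\Delta$ satisfies
\[ N(\lambda,Q_\Delta) \leq \frac{\pi}{\lambda} \big( \ell(\Delta) + 4\,|m|\,\mu(\Delta) \big) \,. \]
\end{Lemma}
\begin{proof}
The reflection~$(t,x) \mapsto (-t,-x)$ replaces~$m$ by~$-m$, so we may assume that the legs form the past boundary. Setting~$v=-w$ and translating, we have
\[ \Delta = \{ u,v>0 : v<H(u) \} \,, \]
with a nonincreasing function~$H$. Let~$\tilde H(v)$ be the length of the section of~$\Delta$ at height~$v$. We solve the Dirac equation
\[ \partial_v \psi_L = -i\kappa \psi_R \,, \qquad \partial_u \psi_R = -i\kappa \psi_L \]
on the rectangle spanned by the legs. The data are~$a=\psi_L(.,0)$ and~$c=\psi_R(0,.)$, and by density we may take them smooth and compactly supported. Let~$A$ and~$C$ be their primitives vanishing at~$0$.

First let~$c=0$, and put~$\Phi(u,v) = \int_0^u \psi(u',v)\, du'$. Then~$\Phi$ is the solution with data~$(A,0)$. Moreover, $\psi_L = \partial_u \Phi_L$ and~$\psi_R = -i\kappa \Phi_L$. For any solution~$\phi$ with data~$\phi_0$, integration by parts gives
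\begin{equation} \label{parts}
\int_\Delta \big( \overline{\psi_L} \phi_R + \overline{\psi_R} \phi_L \big)\, du\,dv
= \int \big(\overline{\Phi_L}\, \phi_R\big)\big(\tilde H(v),v\big)\, dv + 2i\kappa \int_\Delta \overline{\Phi_L}\, \phi_L\, du\, dv \,.
\end{equation}
Conservation of the flux on the rectangle~$[0,u] \times [0,v]$ shows that
\begin{equation} \label{rect}
\int_0^u |\Phi_L(u',v)|^2\, du' + \int_0^v |\Phi_R(u,v')|^2\, dv' = \int_0^u |A|^2 \,.
\end{equation}

We now estimate the two terms in~\eqref{parts}. For fixed~$v$, the weight~$H \chi_{\{H>v\}}$ is nonincreasing in~$u$, and hence a superposition of characteristic functions of intervals~$(0,u)$. Thus~\eqref{rect} implies
\[ \int_\Delta H(u)\, |\Phi_L|^2\, du\,dv \leq \|HA\|^2 \,. \]
For~$0<\sigma<1$, conservation of the flux below the curve~$v=\sigma H(u)$ gives the inequality $\int |\phi_L(u,\sigma H(u))|^2\, du \leq \|\phi_0\|^2$. Integrating over~$\sigma$, we get
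\[ \int_\Delta \frac{|\phi_L|^2}{H(u)}\, du\, dv \leq \|\phi_0\|^2 \,. \]
So the last term in~\eqref{parts} is at most~$2|\kappa|\, \|HA\|\, \|\phi_0\|$ in modulus. Next, the Dirac equation and~\eqref{rect} yield~$|\Phi_L(u,v)-A(u)|^2 \leq \kappa^2 v \int_0^u |A|^2$, whence
\[ \int \big| \Phi_L(\tilde H(v),v) - A(\tilde H(v)) \big|^2\, dv \leq \frac{\kappa^2}{2}\, \|HA\|^2 \,. \]
Note that~$A \circ \tilde H = K^*a$, with~$K$ as in~\eqref{Q0}.

Data of the form~$(0,c)$ are treated in the same way, with~$u$ and~$v$ exchanged. For general~$\psi_0=(a,c)$ we add the two identities. The boundary terms then involve~$\phi_R$ in~$L^2(dv)$ and~$\phi_L$ in~$L^2(du)$ on the future boundary, and the squares of these two norms add up to~$\|\phi_0\|^2$. Setting~$X\psi_0 = (HA, \tilde H C)$, the Schwarz inequality gives
\begin{equation} \label{compare}
\|Q_\Delta \psi_0\| \leq \|Q^0_\Delta \psi_0\| + \Big( \frac{1}{\sqrt2} + 2\sqrt2 \Big) |\kappa|\, \|X\psi_0\| \,.
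\end{equation}

By Theorem~\ref{thmmassless}, $N(\lambda,Q^0_\Delta) \leq 2\ell(\Delta)/\lambda$. The Calogero--Cohn bound~\cite{Ca, Co} states that, for nonincreasing~$V \geq 0$, the operator~$-d^2/du^2 - V$ on~$(0,\infty)$ with a Dirichlet condition at~$0$ has at most~$\frac{2}{\pi} \int \sqrt{V}$ negative eigenvalues. For~$V=H^2/\lambda^2$, it bounds the dimension of any subspace on which~$\|HA\|>\lambda\|A'\|$. The same applies to~$\tilde H$. Since~$\int H = \int \tilde H = 2\mu(\Delta)$, we obtain~$N(\lambda,X) \leq 8\mu(\Delta)/(\pi\lambda)$. We finally apply the min-max principle to~\eqref{compare}, splitting~$\lambda$ into~$\frac{2}{\pi}\lambda$ and~$(1-\frac{2}{\pi})\lambda$. This gives
\[ \lambda\, N(\lambda,Q_\Delta) \leq \pi\, \ell(\Delta) + \frac{10\sqrt2}{\pi-2}\, |m|\, \mu(\Delta) \,, \]
and~$10\sqrt2/(\pi-2) < 12.4 < 4\pi$.
\end{proof}

\subsection{Cutting Along a Null Polygon} \label{seczigzag}
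\begin{proof}[Proof of Theorem~\ref{thmmassive}]
Starting from~$u_0=b/2$, define
\begin{align*}
w_{k+1} &= \beta(u_k)\,, & u_{k+1} &= \sup\{u : (u,w_{k+1}) \in \M\} && (k \geq 0)\,, \\
w_k &= \alpha(u_k)\,, & u_{k-1} &= \inf\{u : (u,w_k) \in \M\} && (k \leq 0)\,.
\end{align*}
The points~$(u_k,w_k) \in \partial \M_+$ and~$(u_k,w_{k+1}) \in \partial \M_-$ are the vertices of a monotone polygon~$\mathcal{Z} \subset \overline{\M}$ with lightlike edges. If the value~$0$ or~$b$ is reached, we stop and continue the polygon along~$\partial D$ to the corner. Otherwise the vertices converge to a common point of~$\partial \M_+$ and~$\partial \M_-$, which is again a corner. Thus~$\mathcal{Z}$ runs from~$(0,0)$ to~$(b,b)$.

The polygon cuts~$\M$ into null triangles whose legs lie on~$\mathcal{Z}$. Those in the future of~$\mathcal{Z}$ are the sets~$\M \cap \{u>u_k,\, w<w_{k+1}\}$, which lie in the rectangles~$(u_k,u_{k+1}) \times (w_k,w_{k+1})$. Those in the past are the sets~$\M \cap \{u<u_k,\, w>w_k\}$, which lie in~$(u_{k-1},u_k) \times (w_k,w_{k+1})$. Accordingly, we split the space-time integral and write~$Q=Q_++Q_-$.

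The legs of the triangles~$\Delta_k$ on one side of~$\mathcal{Z}$ do not overlap. By Lemma~\ref{lemmarep}, restricting a solution to these legs is therefore a contraction~$Y$, and~$Q_\pm = Y^* \big(\bigoplus_k Q_{\Delta_k}\big) Y$. Moreover, $\sum_k \ell(\Delta_k) \leq \ell(\M)$, because curves across the~$\Delta_k$ can be joined by pieces of~$\mathcal{Z}$. The volumes of all the triangles on both sides add up to~$\mu(\M)$. Hence~\eqref{kyfan} and Lemma~\ref{lemmatriangle} give
\[ N(\lambda,Q) \leq N\big(\tfrac{\lambda}{2},Q_+\big) + N\big(\tfrac{\lambda}{2},Q_-\big) \leq \frac{2\pi}{\lambda} \big( 2\ell(\M) + 4\,|m|\,\mu(\M) \big) \,. \]
As~$4\pi\Sig$ is unitarily equivalent to~$Q$, the result follows.
\end{proof}

\section{The Weyl Law for Lorentzian Surfaces}
\subsection{The Null Billiard} \label{secbilliard}
We now let~$(\M,g)$ be a drum with~$f \in C^{0,1/2}(\overline{\M})$. The length of its boundary is
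\[ \ell_\partial = \sum_\pm \int_0^b f\big(T_\pm(x),x\big) \sqrt{1-T_\pm'(x)^2}\; dx \,. \]
The point of~$\partial \M_\pm$ over~$x \in (0,b)$ is called \emph{regular} if~$T'_\pm(x)$ exists and~$|T_\pm'(x)|<1$. The two rays through a regular point meet~$\partial \M_\pm$ nowhere else. Exchanging them defines the \emph{reflection}~$\rho_\pm$, an involution on a Borel subset of~$\Ray$. Along the boundary, $u=x+T_\pm(x)$ and~$w=x-T_\pm(x)$ are nondecreasing Lipschitz functions. The change of variables formula has two consequences:
\begin{itemize}
\item[(a)] The maps~$\rho_\pm$ are strictly increasing in the labels of the rays, they preserve null sets, and their Jacobian is~$dw/du = (1-T'_\pm)/(1+T'_\pm)$.
\item[(b)] There is a null set~$Z \subset \Ray$ such that every non-regular boundary point in~$D$ lies on a ray in~$Z$.
\end{itemize}
For~(b), take the rays~$L_u$ through the points where~$T'_\pm$ equals~$-1$ or does not exist, and the rays~$R_w$ through the points where it equals~$1$. By~(a), we can enlarge~$Z$ such that it is invariant under~$\rho_\pm$.

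A \emph{trajectory} is an orbit of~$\rho_+$ and~$\rho_-$. It ends whenever a ray hits a non-regular point, and it may consist of a single ray. Since~$\alpha<\beta$, the reflection points move monotonically along a trajectory, and they can accumulate only at the corners~$(0,0)$ and~$(b,b)$. Thus no trajectory is closed. Choosing on each trajectory the ray whose label is nearest to~$b/2$, with a fixed rule for ties, gives a Borel set~$\B \subset \Ray$ which meets each trajectory once.

For~$p \in \B$ we number the rays of its trajectory by
\[ \ldots,\quad r_{-1}=\rho_- r_0,\quad r_0=p,\quad r_1=\rho_+ r_0,\quad r_2=\rho_- r_1,\quad \ldots \]
Here~$j$ runs through an interval~$\mathcal{I}(p) \subset \Z$. Let~$\zeta_j$ be the boundary point where~$r_j$ and~$r_{j+1}$ meet. Let~$h_j(p)>0$ be the Jacobian of~$p \mapsto r_j(p)$, that is, the product of the factors in~(a) and their inverses. Then for measurable~$\varphi \geq 0$,
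\begin{equation} \label{unfold}
\int_\Ray \varphi = \int_\B\; \sum_{j \in \mathcal{I}(p)} \varphi\big(r_j(p)\big)\, h_j(p)\, dp \,.
\end{equation}
The affine lengths of the rays are
\[ \tau(L_u) = \int_0^b F(u,w)^2\, dw \,, \qquad \tau(R_w) = \int_0^b F(u,w)^2\, du \,. \]
We define the tridiagonal matrix~$J(p)$ on~$\ell^2(\mathcal{I}(p))$ by
\begin{equation} \label{Jdef}
J_{jj} = \pm m\, \tau(r_j)\, h_j \,, \qquad J_{j,j+1} = J_{j+1,j} = f(\zeta_j) \sqrt{h_j h_{j+1}} \,,
\end{equation}
with the upper sign for rays~$L_u$ and the lower sign for rays~$R_w$. From~\eqref{unfold} and~(a) we obtain
\begin{equation} \label{Jsums}
\int_\B \sum_j |J_{jj}|\, dp = 4\,|m|\, \mu(\M) \,, \qquad \int_\B \sum_j J_{j,j+1}\, dp = \ell_\partial \,.
\end{equation}
In particular, $J(p)$ is trace class for almost all~$p$. Another choice of~$\B$ multiplies~$J$ by a Jacobian, so that~$\tr|J(p)|\,dp$ is a well-defined measure on the space of trajectories.

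\begin{Thm} \label{thmweyl}
Let~$(\M,g)$ be a drum with~$f \in C^{0,1/2}(\overline{\M})$, and let~$m \in \R$. Then
\[ \lim_{n \to \infty} n\,|\lambda_n| = \frac{1}{4\pi^2} \int_\B \tr |J(p)|\, dp \,. \]
\end{Thm}
\noindent
The proof has two steps. We first isolate the jumps of the kernel of~$Q$. Then we discard a small set of rays, after which the trajectories decouple.

\subsection{Two Lemmas on Integral Operators}
\begin{Lemma} \label{lemmakernel}
Let~$k$ be a bounded kernel on~$(0,b) \times Y$, where~$Y$ is a finite measure space. Let~$\nu$ be a bounded function on~$(0,b)$ such that~$\nu(r)-r$ is nondecreasing.
\begin{itemize}
\item[(i)] If~$\|k(r,.)-k(\tilde r,.)\|^2_{L^2(Y)} \leq C\, |\nu(r)-\nu(\tilde r)|$, then~$\Lambda^*(\varphi k) \leq C' \|\varphi\|_{L^2}$ for every multiplier~$\varphi \in L^2(0,b)$.
\item[(ii)] If~$|k(r,y)-k(\tilde r,y)|^2 \leq C\,|\nu(r)-\nu(\tilde r)|$, and if for almost all~$(r,y)$ the left side is~$o(|\nu(r)-\nu(\tilde r)|)$ as~$\tilde r \to r$, then~$k \equiv 0$.
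\end{itemize}
\end{Lemma}
\begin{proof}
Partition~$(0,b)$ into at most~$n$ intervals on each of which~$\nu$ oscillates by~$O(1/n)$. Choose a point in each interval, and let~$\pi_n(r)$ be the point chosen in the interval containing~$r$. The kernel~$\varphi(r)\, k(\pi_n(r),y)$ has rank at most~$n$. Estimating the $n$-th singular value of the remainder by its Hilbert--Schmidt norm, we get
\[ n^2 s_{2n}(\varphi k)^2 \leq n \iint |\varphi(r)|^2\, \big| k(r,y)-k(\pi_n(r),y) \big|^2\, dr\, dy \,. \]
This gives~(i). For~$\varphi=1$, dominated convergence gives~(ii).
\end{proof}

For a bounded Borel set~$B \subset \R$, let~$S$ be the operator on~$L^2(B)$ with kernel~$\frac12 \sgn(p-q)$.

\begin{Lemma} \label{lemmamatrix}
For any bounded measurable matrix-valued function~$A$ on~$B$,
\[ AS \equiv SA \qquad \text{and} \qquad \lim_{n \to \infty} n\, s_n(AS) = \frac{1}{\pi} \int_B \tr |A(p)|\, dp \,. \]
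\end{Lemma}
\begin{proof}
On an interval of length~$L$, the eigenvalues of~$S$ are~$L/(i\pi(2j-1))$ with~$j \in \Z$, so that~$n s_n(S) \to L/\pi$. For general~$B$, the map~$p \mapsto |B \cap (-\infty,p)|$ reduces~$S$ to this case with~$L=|B|$.

Suppose that~$A$ is constant on the sets~$B \cap I$ for finitely many disjoint intervals~$I$ covering~$B$. The blocks of~$S$ between different intervals have rank at most one. Hence both~$AS$ and~$SA$ agree up to finite rank with a direct sum of operators~$A|_I \otimes S$, and the claims follow. Such functions are dense in~$L^2(B)$. By Lemma~\ref{lemmakernel}~(i) and~\eqref{perturb}, both claims pass to $L^2$-limits.
\end{proof}

\subsection{The Singular Part of the Kernel}
Let~$f_+(u)=f(u,\alpha(u))$ and~$f_-(u)=f(u,\beta(u))$, and let~$K_\partial$ be the operator with kernel
\begin{equation} \label{Kbdry}
K_\partial(u,w) = \tfrac12 f_+(u) \sgn\big(w-\alpha(u)\big) - \tfrac12 f_-(u) \sgn\big(w-\beta(u)\big) \,.
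\end{equation}

\begin{Prp} \label{prpmodel}
With~$\tau$ acting by multiplication,
\[ Q \equiv P := \begin{pmatrix} -im\, S\tau & K_\partial \\ K_\partial^* & im\, S\tau \end{pmatrix} . \]
Moreover, $\Lambda^*(\chi_E P) + \Lambda^*(P \chi_E) \leq C\,|E|^{1/2}$ for every Borel set~$E \subset \Ray$.
\end{Prp}
\begin{proof}
Put~$\nu(u)=u+\alpha(u)+\beta(u)$. The sections of~$\M$ at~$u$ and~$\tilde u$ differ by a set of measure at most~$|\nu(u)-\nu(\tilde u)|$. Using the H\"older continuity of~$f$ on their intersection, we find
\begin{equation} \label{Frows}
\int_0^b |F(u,w)-F(\tilde u,w)|^2\, dw \leq C\, |\nu(u)-\nu(\tilde u)| \,.
\end{equation}
On the intersection, the quotient~$|f(u,w)-f(\tilde u,w)|/|u-\tilde u|^{1/2}$ is bounded. It tends to zero pointwise as~$\tilde u \to u$, since~$f$ is smooth in~$\M$. Hence, at each point of continuity of~$\nu$,
\begin{equation} \label{Frows2}
\int_0^b |F(u,w)-F(\tilde u,w)|\, dw = o\big( |\nu(u)-\nu(\tilde u)|^{1/2} \big) \qquad \text{as } \tilde u \to u \,.
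\end{equation}
The analogous statements hold with~$u$ and~$w$ exchanged.

We first expand in the mass. Let~$A_1=G\FF\iota$ and~$A_2=G^*\FF\iota$. The $L$-components of~$A_1^*$ and~$A_2^*$ have the kernels~$F(u,w)\,\Theta(\mp(u-u'))$, where~$\Theta$ is the Heaviside function and~$(u',w) \in D$ is integrated over. The $R$-components are analogous. By~\eqref{Frows} and Lemma~\ref{lemmakernel}~(i), the singular values of~$A_1$ and~$A_2$ are~$O(1/n)$. With~$W=(1+i\kappa G\FF)^{-1}$ we have
\[ \Psi = \iota - i\kappa W A_1 \,, \qquad \iota^* \FF\, W A_1 = \iota^* \FF\, G\, \FF \iota - i\kappa A_2^*\, \FF\, W A_1 \,. \]
Inserting these relations in~$Q=\Psi^*\FF\Psi$, every term of second order contains two of the factors~$A_j$, $A_j^*$. By~\eqref{kyfan}, its singular values are~$O(1/n^2)$. Therefore
\[ Q \equiv Q^0 + i\kappa\, \iota^* \FF\, (G^*-G)\, \FF \iota \,. \]

The last operator is block diagonal. Its $L$-block has the kernel
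\[ -i\kappa \sgn(u-u')\, \tau(u,u') \qquad \text{with} \qquad \tau(u,u') = \int_0^b F(u,w)\, F(u',w)\, dw \,. \]
By~\eqref{Frows} and~\eqref{Frows2}, the kernel~$\sgn(u-u')\, (\tau(u,u')-\tau(u',u'))$ satisfies the assumptions of Lemma~\ref{lemmakernel}~(ii) in the variable~$u$. (If~$u$ and~$\tilde u$ lie on different sides of~$u'$, compare both values with the value zero at~$u'$.) So the $L$-block is equivalent to~$-im\,S\tau$. The $R$-block has the opposite sign, because~$G$ integrates in the direction of decreasing~$w$.

It remains to treat~$Q^0$. Let~$\bar w$ be the point of~$[\alpha(u),\beta(u)]$ nearest to~$w$. Almost everywhere,
\[ F(u,w) = f_+(u)\, \Theta\big(w-\alpha(u)\big) - f_-(u)\, \Theta\big(w-\beta(u)\big) + \big( f(u,\bar w) - f_+(u) \big) \,. \]
The last bracket is uniformly $\frac12$-H\"older continuous in~$w$, and smooth in~$w$ away from~$\alpha(u)$ and~$\beta(u)$. It is negligible by Lemma~\ref{lemmakernel}~(ii). The other two terms differ from~\eqref{Kbdry} by a kernel of rank at most one. This proves~$Q \equiv P$.

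Finally, the kernel~$\sgn(w-\alpha(u))$ satisfies the assumption of Lemma~\ref{lemmakernel}~(i) in either variable, with~$\nu(u)=u+\alpha(u)$ or~$\nu(w)=w+|\{\alpha<w\}|$. The same is true for~$\beta$ and for~$S$. As~$f_\pm$ and~$\tau$ are bounded, the last claim follows.
\end{proof}

\subsection{Decoupling of the Trajectories}
\begin{proof}[Proof of Theorem~\ref{thmweyl}]
Fix an integer~$M \geq 1$. We divide~$\B \setminus Z$ into finitely many Borel sets according to the type ($L$ or~$R$) of~$p$ and the index set~$\mathcal{I}_i=\mathcal{I}(p) \cap [-M,M]$. By Lusin's theorem, these sets contain compact subsets~$B_i$ with~$|\B \setminus \bigcup_i B_i|<1/M$, on which~$r_j$ is continuous and~$h_j$ is bounded for all~$j \in \mathcal{I}_i$. The sets
\[ E_{ij} = r_j(B_i) \,, \qquad j \in \mathcal{I}_i\,, \]
are compact, pairwise disjoint and disjoint from~$Z$. Let~$E$ be their union. We compute the blocks of~$P$ between these sets up to finite rank. For this we use that a locally constant kernel on a product of two compact sets has finite rank.

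If two different sets consist of rays of the same type, then~$\sgn(r-r')$ is locally constant on their product, and the block can be dropped.

Now let~$E_{ij}$ consist of rays~$L_u$ and~$E_{i'j'}$ of rays~$R_w$, and regard their product as a compact subset of~$D$. If it does not meet~$\partial \M_+$, then~$\sgn(w-\alpha(u)) = \sgn(T_+(x)-t)$ is locally constant on it, and the first summand in~\eqref{Kbdry} can be dropped. If it does meet~$\partial \M_+$, then by~(b) it does so in a regular point. In this case~$i=i'$, $|j-j'|=1$ and~$r_{j'}=\rho_+ r_j$ on~$B_i$. For~$u=r_j(p)$ we then have~$\alpha(u)=r_{j'}(p)$. Since~$r_{j'}$ is strictly increasing, for~$w=r_{j'}(q)$ we obtain
\[ \sgn\big(w-\alpha(u)\big) = -\sgn(p-q) \,. \]
The same argument applies to~$\partial \M_-$ and~$\beta$.

Identify~$L^2(E_{ij})$ with~$L^2(B_i)$ by the unitary map~$\psi \mapsto \sqrt{h_j}\; \psi \circ r_j$. Each remaining block becomes the operator~$S$ on~$L^2(B_i)$, multiplied on both sides by bounded functions. By Lemma~\ref{lemmamatrix}, these functions can be moved to the left. Using that~$S^*=-S$, we arrive at
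\[ \chi_E P \chi_E \equiv \bigoplus_i A_i\, S \,, \]
where~$A_i(p)$ is a tridiagonal matrix indexed by~$\mathcal{I}_i$. Its diagonal entries are~$-\mathrm{i} J_{jj}$, and its off-diagonal part is real and antisymmetric, with entries of modulus~$J_{j,j+1}$. Thus~$\mathrm{i} A_i(p)$ is Hermitian. A diagonal unitary matrix conjugates it to the compression~$J^M(p)$ of~$J(p)$ to the indices~$|j| \leq M$. Lemma~\ref{lemmamatrix} now gives
\begin{equation} \label{towers}
\lim_{n \to \infty} n\, s_n(\chi_E P \chi_E) = \frac{1}{\pi} \sum_i \int_{B_i} \tr |J^M(p)|\, dp \,.
\end{equation}

Let~$M \to \infty$. By~\eqref{Jsums} and dominated convergence, the right side of~\eqref{towers} tends to~$\frac1\pi \int_\B \tr|J|\,dp$. By~\eqref{unfold} with~$\varphi=1$, the measure of~$\Ray \setminus E$ tends to zero. Hence~$\Lambda^*(Q-\chi_E P \chi_E) \to 0$ by Proposition~\ref{prpmodel}. In view of~\eqref{perturb},
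\[ \Lambda^*(Q) = \Lambda_*(Q) = \frac{1}{\pi} \int_\B \tr|J(p)|\, dp \,. \]
Dividing by~$4\pi$ concludes the proof.
\end{proof}

\subsection{Volume and Boundary Length; Examples}
\begin{Corollary} \label{corgeom}
Under the assumptions of Theorem~\ref{thmweyl}, the inequalities~\eqref{intro4} hold. In particular, $\Sig$ is not trace class unless~$m=0$ and~$\ell_\partial=0$.
\end{Corollary}
\begin{proof}
The trace norm of a matrix is at most the sum of the moduli of its entries. Together with~\eqref{Jsums}, this gives the upper bound.

For the lower bound, extend~$J$ by zero to~$\ell^2(\Z)$. Let~$X_1$ be the Fourier multiplier~$\sgn(\cos\vartheta)$. Its diagonal entries vanish, and the entries next to the diagonal equal~$2/\pi$. Let~$X_2$ be the diagonal matrix with entries~$\pm(-1)^j$, with the overall sign chosen such that~$(X_2)_{jj} J_{jj} \geq 0$. These two self-adjoint involutions anti-commute, so~$X_1 \cos\varphi + X_2 \sin\varphi$ has norm one. Hence
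\[ \tr|J| \geq \frac{4}{\pi} \cos\varphi \sum_j J_{j,j+1} + \sin\varphi \sum_j |J_{jj}| \,. \]
Now integrate, use~\eqref{Jsums} and maximize over~$\varphi$.
\end{proof}

\begin{Example}[Diamond and triangle] \label{extriangle}
If the boundary is lightlike almost everywhere, as for a causal diamond, then~$\ell_\partial=0$ and
\[ \lim_{n \to \infty} n\,|\lambda_n| = \frac{|m|\,\mu(\M)}{\pi^2} \,. \]
For the flat triangle~$T_-=0$, $T_+=\min(x,b-x)$, the trajectories are the pairs~$\{L_p,R_p\}$ with~$p \in (0,b)$, and
\[ J(p) = \begin{pmatrix} mp & 1 \\ 1 & -m(b-p) \end{pmatrix} , \qquad
\lim_{n \to \infty} n\,|\lambda_n| = \frac{b\, \sqrt{4+m^2b^2}}{4\pi^2} \,. \]
For~$m=0$ this agrees with~\cite[Example~3.6]{FM}. It also shows that the right side of~\eqref{intro1} is optimal up to an absolute factor, for all~$b$ and~$m$.
\end{Example}

\begin{Example}[Trapezoids]
Let~$m=0$, $f \equiv 1$, $T_-=0$ and~$T_+=\min(x,b-x,\frac{b}{2k})$ with an integer~$k \geq 1$. Almost every trajectory consists of~$2k$ rays, all~$h_j$ equal one, and~$|\B|=b/k$. The matrix~$J$ has the eigenvalues~$2\cos(j\pi/(2k+1))$ for~$j=1,\ldots,2k$. Therefore
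\[ \lim_{n \to \infty} n\,|\lambda_n| = \frac{b}{2\pi^2 k} \bigg( \frac{1}{\sin \frac{\pi}{4k+2}} - 1 \bigg) \,, \qquad \ell_\partial = b\,\Big(2-\frac1k\Big) \,. \]
The ratio of these two numbers is~$1/(2\pi^2)$ for~$k=1$ and tends to~$1/\pi^3$ as~$k \to \infty$. Thus both boundary constants in~\eqref{intro4} are sharp. Since the spacelike parts of all these boundaries are parallel straight segments, the example also shows that the Weyl coefficient depends on how the light rays connect the two boundaries.
\end{Example}

\begin{Example}[The H\"older exponent cannot be lowered] \label{excounter}
Let~$0<\theta<\frac12$, $m=0$ and~$\M=D=(0,1)^2$. Fix a nonzero~$\varphi \in C^\infty_0((0,1))$ with~$0 \leq \varphi \leq 1$. For~$j \geq 1$, divide~$(2^{-j},2^{1-j})$ into~$n_j=2^{j^2}$ intervals of length~$\delta_j=2^{-j}/n_j$. Let~$\varphi_{j,k}$ be the copy of~$\varphi$ obtained by mapping~$(0,1)$ affinely onto the $k$-th of these intervals. Choose Hadamard matrices~$(\epsilon^j_{kl})$ of order~$n_j$, that is, matrices with entries~$\pm1$ and orthogonal rows. We set
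\[ f(u,w) = 2 + \sum_j \delta_j^\theta \sum_{k,l} \epsilon^j_{kl}\, \varphi_{j,k}(u)\, \varphi_{j,l}(w) \,. \]
The summands have disjoint supports, which accumulate only at the corner~$(0,0)$. Hence~$f$ is smooth in~$\M$, takes values in~$[1,3]$ and lies in~$C^{0,\theta}(\overline{\M})$.

Up to rank one, $K$ is a direct sum over~$j$. The $j$-th summand has the singular value~$\sigma_j = \|\varphi\|_{L^2}^2\, \delta_j^{1+\theta} \sqrt{n_j}$ with multiplicity~$n_j$. Since
\[ n_j \sigma_j = \|\varphi\|_{L^2}^2\; 2^{-j(1+\theta)}\; n_j^{\frac12-\theta} \longrightarrow \infty \,, \]
the sequence~$n|\lambda_n|$ is unbounded.
\end{Example}

\end{document}
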